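# Eliminating Equality from Existential Rules without Losing Chase Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carral and Urbani proved that if the restricted chase terminates for the standard equality axiomatisation or for a singularisation of a rule set, then it terminates for the rule set itself. They also showed that both converses fail. We give a polynomial-time axiomatisation that never loses termination. It uses only single-head rules, and it terminates exactly when the original rules have a finite universal model on every database. No axiomatisation can do better. We also give a polynomial-time axiomatisation for which the Carral–Urbani implication is an equivalence, and we determine all classes of rule sets on which a computable axiomatisation can terminate.

## 1. Setting and results

### 1.1 Definitions

As in [CU20], a *rule set* $R$ is a finite non-empty set of constant-free rules of two kinds:

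- tuple-generating dependencies (TGDs) $\beta(\bar x,\bar y)\to\exists\bar z\,\eta(\bar x,\bar z)$, with $\bar x$ non-empty;
- equality-generating dependencies (EGDs) $\beta\to x\approx y$.

Here $\beta$ and $\eta$ are conjunctions of equality-free atoms of positive arity. A TGD is *single-head* if $\eta$ is one atom. We write $\Sigma$ for the set of predicates of $R$. A *database* is a finite non-empty set of facts over constants. There is no unique name assumption.

A *trigger* is a rule together with a match of its body. It is *active* if its head is not yet satisfied. A *derivation* repeatedly applies active triggers. A TGD adds its head with fresh nulls, and an EGD merges two terms according to a fixed computable convention. A *chase sequence* is a *fair* derivation: every trigger is inactive from some point on. This is the restricted (non-oblivious) chase of [CU20].

- A rule set **terminates** if every chase sequence from every database is finite.
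- It **terminates strongly** if every derivation, fair or not, from every database is finite.
- $R$ is **FES** (a finite expansion set) if $(R,F)$ has a finite universal model for every $\Sigma$-database $F$. A model is *universal* if it maps into every model by a homomorphism preserving constants.

In the first two definitions, databases may use all predicates of the rule set, including auxiliary ones.

A *query over $F$* is a Boolean conjunctive query over $\Sigma$ that may mention constants of $F$. Let $q^\circ$ be $q$ with each predicate $P$ renamed to a fresh output copy $P^\circ$. An **axiomatisation** of $R$ is a TGD set $T$ such that
$$R,F\models q\iff T,F\models q^\circ$$
for all $\Sigma$-databases $F$ and all queries $q$ over $F$.

The standard axiomatisation $\mathrm{St}(R)$ replaces $\approx$ by a predicate $\mathrm{Eq}$ and adds reflexivity, symmetry, transitivity and replacement rules. Both it and the singularisations of [Mar09] fit our definition after adding the rules $P(\bar x)\wedge\bigwedge_i\mathrm{Eq}(x_i,y_i)\to P^\circ(\bar y)$, which do not affect termination.

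### 1.2 Previous results

- If $\mathrm{St}(R)$ or some singularisation of $R$ terminates, then $R$ terminates, and neither converse holds [CU20, Theorems 1–4]. The implication for $\mathrm{St}$ goes back to Grahne and Onet [GO18]. Sufficient termination criteria that treat EGDs directly appear in [CGMT16, CU20].
- Zhang [Zha22] shows how to remove equality and disjunction while preserving all conjunctive queries, with no termination guarantee.
- Bourgaux et al. [BCKRT21] express every decidable homomorphism-closed Boolean query by a terminating TGD set. Their rule set depends on the query, has multi-atom heads, and is shown to terminate for fair derivations.
- Terminating rule sets are FES, and the inclusion is strict even without equality. The two translations into single-head rules studied by Carral et al. can both destroy termination [CLMT22].
- Termination of TGD sets is $\Pi^1_1$-complete [CGLT25].

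To my knowledge, no axiomatisation of equality was known to preserve termination for all terminating rule sets.

### 1.3 New results

**Theorem 1 (optimal axiomatisation).** There is a polynomial-time map that sends every rule set $R$ to a single-head axiomatisation $\mathrm{Opt}(R)$ such that the following are equivalent.

1. $R$ is FES.
2. Some axiomatisation of $R$ has at least one finite chase sequence from each $\Sigma$-database.
3. $\mathrm{Opt}(R)$ terminates.
4. $\mathrm{Opt}(R)$ terminates strongly.

Thus $\mathrm{Opt}(R)$ terminates strongly whenever $R$, or any axiomatisation of $R$, terminates. Even for equality-free FES rules this goes beyond [BCKRT21], because one rule set answers all queries.

**Theorem 2 (exact axiomatisation).** There is a polynomial-time map that sends every $R$ to an axiomatisation $\mathrm{Ex}(R)$ such that $\mathrm{Ex}(R)$ terminates if and only if $R$ terminates. No computable map into single-head TGD sets has this property.

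**Theorem 3 (classification).** Let $\mathcal C$ be a class of rule sets. There is a computable map $\mathrm{Ax}$ sending each $R$ to an axiomatisation of $R$, with
$$\mathcal C=\{R:\mathrm{Ax}(R)\text{ terminates}\},$$
if and only if $\mathcal C$ is a $\Pi^1_1$ subclass of FES. There is such a map into single-head TGD sets if and only if $\mathcal C$ is a $\Pi^0_2$ subclass of FES. In both cases $\mathrm{Ax}$ can be taken to run in polynomial time.

The construction also strengthens the main theorem of [BCKRT21].

**Corollary 4.** Every decidable homomorphism-closed class of databases is expressed by a strongly terminating single-head TGD set.

Like the theorems of [CU20], these results concern termination on all databases. I do not claim a database-by-database equivalence, nor that the resulting chase is efficient.

### 1.4 The idea

If $R$ is FES, one can compute from $k$ a bound on the length of the Skolem terms needed for databases with $k$ constants. TGDs cannot count constants, because they cannot test inequality. We therefore create *worlds* that guess which constants are equal.

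Each world grows a tree of names for Skolem terms, up to the bound for its guess. Before each growth step, the tree checks its own recent history. The check is arranged so that overcounting satisfies the head of the growth rule and hence disables it. Worlds that guess wrongly may derive false facts, so the output is a product over the worlds, in which the correct guess ensures soundness.

The set construction and the use of worlds are adapted from [KMR19, BCKRT21]. The new ingredients are the self-checking trees and the terminating product construction.

## 2. Finite universal models

We use the following standard facts [FKMP05, Mar09, CU20].

Every database has a chase sequence. For TGDs, the union of a chase sequence is a universal model. With EGDs, the last instance of a finite chase sequence is a universal model, each constant denoting the term into which it was merged.

Skolemise $\mathrm{St}(R)$ by replacing each existential variable $z$ with $f_z(\bar x)$, and let $C(F)$ be the closure of $F$ under the resulting rules. Then $C(F)/\mathrm{Eq}$ is a universal model of $(R,F)$, and $R,F\models q$ if and only if $C(F)\models q$.

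We identify a ground term with its word in prefix notation. For $1\le L\le\infty$, let $C^L(F)$ be the closure of $F$ under those ground instances of the Skolemised rules whose terms all have length at most $L$. For finite $L$ this set is finite and computable. The union of these finite sets is $C^\infty(F)=C(F)$.

For a model $U$ of $F$, let $q_U$ be the set of all $\Sigma$-atoms true in $U$, written with the constants of $F$ and one variable for each element not denoted by a constant.

**Lemma 5.** The following are equivalent.

- (a) $(R,F)$ has a finite universal model.
- (b) There are a finite model $U$ of $(R,F)$ and a finite $L$ with $C^L(F)\models q_U$.
- (c) There is an entailed query $q_0$ into which every entailed query maps by a homomorphism fixing constants.

For $L$ as in (b), $C^L(F)$ satisfies every entailed query.

*Proof.* If $U$ is finite and universal, then $q_U$ is entailed, which gives (b). Given (b), every entailed query holds in $U$ and so maps into $q_U$. This proves (c) and the last claim.

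Assume (c), and let $U=C(F)/\mathrm{Eq}$. Every finite part of $q_U$ is entailed and so maps into $q_0$. Since $q_0$ is finite, compactness gives a map from all of $q_U$ into $q_0$. Composing it with a match of $q_0$ in $U$ gives an endomorphism of $U$ that preserves constants and has finite image. Some power $h$ of this endomorphism is idempotent.

The substructure induced on $h(U)$ satisfies $F$ and the EGDs. It also satisfies the TGDs, by applying $h$ to their witnesses in $U$. It is therefore a finite universal model. ∎

**Lemma 6.** If an axiomatisation of $R$ has a finite chase sequence from a $\Sigma$-database $F$, then $(R,F)$ has a finite universal model.

*Proof.* Take the output atoms of the last instance, read nulls as variables, and rename each $P^\circ$ to $P$. The resulting query satisfies Lemma 5(c). ∎

## 3. A set module

We write $\beta\Rightarrow\alpha_1;\dots;\alpha_l$ for the $l$ single-head rules
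$$\beta\wedge\alpha_1\wedge\dots\wedge\alpha_{i-1}\to\alpha_i .$$
These rules can add $\alpha_i$ only when the earlier atoms are present. Each underscore in a rule body is a fresh variable.

The module SET has the input predicate $\mathrm{Item}$. Its other predicates are derived only by the following rules.

- (S1) $\mathrm{Item}(x)\to\exists s\,\mathrm{Root}(x,s)$
- (S2) $\mathrm{Root}(x,s)\Rightarrow\mathrm{Empty}(s);\ \mathrm{Set}(s)$
- (S3) $\mathrm{Set}(s)\wedge\mathrm{Item}(x)\to\exists t\,\mathrm{Ins}(s,x,t)$
- (S4) $\mathrm{Ins}(s,x,t)\to\mathrm{Back}(t,t)$
- (S5) $\mathrm{Back}(t,u)\wedge\mathrm{Ins}(s,x,u)\Rightarrow\mathrm{Ins}(t,x,t);\ \mathrm{Back}(t,s)$
- (S6) $\mathrm{Back}(t,s)\wedge\mathrm{Empty}(s)\to\mathrm{Set}(t)$

**Lemma 7.** Assume that no null created by the module becomes an item.

(a) In any derivation, from any database, in which only finitely many items occur, the module's rules are applied finitely often.

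(b) Consider the union of a chase sequence whose database has no atoms over the module's predicates. Put $[s]=\emptyset$ if (S1) creates $s$, and $[t]=[s]\cup\{x\}$ if (S3) creates $\mathrm{Ins}(s,x,t)$. Then:

- $\mathrm{Set}$ holds exactly of these nulls, and $\mathrm{Empty}$ exactly of those created by (S1);
- $\mathrm{Ins}(s,x,t)$ implies $[t]=[s]\cup\{x\}$, and such a $t$ exists for every set $s$ and item $x$;
- $\mathrm{Ins}(t,x,t)$ holds if and only if $x\in[t]$.

*Proof.* (a) Let $X$ be the finite set of database terms, items and (S1)-nulls. When (S3) creates $\mathrm{Ins}(s,x,t)$, call $s$ the parent of $t$ and $x$ its label. The (S3)-nulls form a forest rooted in $X$, with branching at most $|X|$.

An Ins-atom whose last argument is an (S3)-null $u$ is either the atom that created $u$ or a loop $\mathrm{Ins}(u,x,u)$. Also, $\mathrm{Empty}$ holds only in $X$. So to derive $\mathrm{Set}(t)$ for an (S3)-null $t$, rule (S5) must traverse every creating atom from $t$ back to $X$.

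By then $\mathrm{Ins}(t,x,t)$ is present for every label $x$ on that branch, so (S3) is inactive at $(t,x)$. Hence labels do not repeat on a branch, and the forest is finite. Only finitely many atoms exist over finitely many terms.

(b) By induction on the sequence, $\mathrm{Ins}(s,x,t)$ implies $[t]=[s]\cup\{x\}$, and $\mathrm{Back}(t,u)$ implies $[u]\subseteq[t]$. Conversely, applying (S4)–(S6) along the branch of $t$ gives $\mathrm{Set}(t)$, and $\mathrm{Ins}(t,x,t)$ for all $x\in[t]$. The existence claim is (S3). ∎

## 4. The construction

A *counter machine* $M$ is a deterministic program with finitely many counters and initial state $0$. An instruction increments a counter, tests a counter for zero and decrements it otherwise, or halts. Such machines compute all partial computable functions.

Start $M$ with $k$ in its first counter and zero in the others. Let $B(k)\in\mathbb N\cup\{\infty\}$ be the supremum of all counter values in this run. Note that $B(k)\ge k$.

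**Proposition 8.** From $R$ and $M$ one can compute in polynomial time a single-head TGD set $T=T(R,M)$ with the following properties. Here $F$ is a $\Sigma$-database, $A$ is its set of constants, and $q$ is a query over $F$.

- (i) If $B(k)<\infty$ for all $k$, then $T$ terminates strongly.
- (ii) If $T,F\models q^\circ$, then $R,F\models q$.
- (iii) If $C^{B(|\rho(A)|)}(\rho F)\models\rho q$ for every map $\rho:A\to A$, then $T,F\models q^\circ$.
- (iv) If $B(|A|)=\infty$, then every chase sequence of $T$ from $F$ is infinite.

The rules come in six stages. Each auxiliary predicate is derived in only one stage and does not occur in earlier stages. Predicates of $\Sigma$ are never derived.

**Stage 1: letters and literals.** For all $P\in\Sigma$, positions $i$ and Skolem symbols $f$:

- $P(\bar x)\Rightarrow\mathrm{Dom}(x_i);\ \mathrm{Let}(x_i)$
- $\mathrm{Dom}(x)\to\exists c\,\mathrm{Sym}_f(x,c)$
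- $\mathrm{Sym}_f(x,c)\to\mathrm{Let}(c)$
- $\mathrm{Dom}(x)\wedge\mathrm{Dom}(y)\to\exists s,d\ \mathrm{Lit}(x,y,s,d)$
- $\mathrm{Lit}(x,y,s,d)\Rightarrow\mathrm{Item}_1(s);\ \mathrm{Item}_1(d)$

The nulls $s$ and $d$ stand for the guesses $x=y$ and $x\ne y$.

**Stage 2: worlds.** Take a copy of SET with subscript 1, whose sets we call *worlds*, and add:

- $\mathrm{Lit}(x,y,s,d)\wedge\mathrm{Ins}_1(w,s,w)\to\mathrm{Same}(w,x,y)$
- $\mathrm{Lit}(x,y,s,d)\wedge\mathrm{Ins}_1(w,d,w)\to\mathrm{Diff}(w,x,y)$

**Stage 3: self-checking trees.** We use a 7-ary predicate $G$. Write
$$E(w,u,b,c,u')\quad\text{for}\quad G(w,u,b,c,u',z,z),$$
with a fresh variable $z$ at each use. Such an atom is an *edge* of world $w$ from $u$ to $u'$, with *label* $b$ and *letter* $c$.

The *context* $\tau$ abbreviates the variables $w,v,a,c$. It is a request for an edge of $w$ out of $v$ with label $a$ and letter $c$. Write
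$$\langle x\mid y\rangle\quad\text{for}\quad G(\tau,v,x,y),$$
and call this atom a *guard*. A guard with $x=y$ is a loop at $v$ and fulfils the request. A guard with $x\ne y$ is not an edge.

- (T1) $\mathrm{Set}_1(w)\to\mathrm{Node}(w,w)$, $\quad E(w,\_,\_,\_,v)\to\mathrm{Node}(w,v)$, $\quad\mathrm{Node}(w,v)\to\mathrm{Item}_2(v)$
- (T2) $\mathrm{Node}(w,v)\wedge\mathrm{Dom}(a)\wedge\mathrm{Let}(c)\Rightarrow\mathrm{Anc}(\tau,v);\ \mathrm{Win}(\tau,v)$
- (T3) $\mathrm{Anc}(\tau,u)\wedge E(w,u',b,\_,u)\Rightarrow\langle u\mid u'\rangle;\ \mathrm{Up}(\tau,u,b,u');\ \mathrm{Anc}(\tau,u')$
- (T4) $\mathrm{Anc}(\tau,v)\wedge\mathrm{Dom}(b)\to\mathrm{New}(\tau,b,v)$
- (T5) $\mathrm{New}(\tau,b,u)\wedge\mathrm{Up}(\tau,u,b',u')\wedge\mathrm{Diff}(w,b,b')\Rightarrow\langle b\mid b'\rangle;\ \mathrm{New}(\tau,b,u')$
- (T6) $\mathrm{Win}(\tau,u)\wedge\mathrm{Up}(\tau,u,b,u')\wedge\mathrm{New}(\tau,b,u)\to\mathrm{Win}(\tau,u')$

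Informally, $\mathrm{Win}(\tau,u)$ says that the labels between $v$ and its ancestor $u$ are pairwise different according to $w$. We run $M$ on the length of this window. The counter value $j$ is represented by the $j$-th ancestor of $v$. Below, $\bar u$ has one entry per counter, and $\bar u[i/x]$ replaces its $i$-th entry by $x$.

- (T7) $\mathrm{Win}(\tau,u)\to\mathrm{Conf}_0(\tau,u,v,\dots,v)$
- (T8) For each transition of $M$ from state $p$ to state $p'$ on counter $i$:
  - increment: $\mathrm{Conf}_p(\tau,\bar u)\wedge\mathrm{Up}(\tau,u_i,\_,u')\to\mathrm{Conf}_{p'}(\tau,\bar u[i/u'])$
  - decrement: $\mathrm{Conf}_p(\tau,\bar u)\wedge\mathrm{Up}(\tau,u',\_,u_i)\to\mathrm{Conf}_{p'}(\tau,\bar u[i/u'])$
  - successful zero test: $\mathrm{Conf}_p(\tau,\bar u[i/v])\to\mathrm{Conf}_{p'}(\tau,\bar u[i/v])$
- (T9) $\mathrm{Conf}_p(\tau,\bar u[i/w])\to\mathrm{Go}(\tau)$, for all $p$ and $i$
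- (T10) $\mathrm{Go}(\tau)\to\exists v',z\ G(\tau,v',z,z)$

So the tree grows when some counter reaches the root.

**Stage 4: the Skolem chase inside a world.** A node names the word spelled by the letters on its path from the root. The following rules define concatenation, the names of constants, and each $l$-ary Skolem function $f$.

- $\mathrm{Node}(w,u)\to\mathrm{Cat}(w,u,w,u)$
- $\mathrm{Cat}(w,u,e,v)\wedge E(w,e,\_,c,e')\wedge E(w,v,\_,c,v')\to\mathrm{Cat}(w,u,e',v')$
- $\mathrm{Dom}(a)\wedge E(w,w,\_,a,e)\to\mathrm{Name}(w,a,e)$
- $\mathrm{Sym}_f(\_,c)\wedge E(w,w,\_,c,u_0)\wedge\bigwedge_{i=1}^l\mathrm{Cat}(w,u_{i-1},e_i,u_i)\to\mathrm{App}_f(w,\bar e,u_l)$

For an atom $\alpha=P(\bar x)$ with $P\in\Sigma\cup\{\mathrm{Eq}\}$, put $\hat\alpha=\hat P(w,\bar x)$, and extend this notation to conjunctions. Add:

- $P(\bar x)\wedge\bigwedge_i\mathrm{Name}(w,x_i,e_i)\to\hat P(w,\bar e)$, for $P\in\Sigma$
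- $\mathrm{Same}(w,x,y)\wedge\mathrm{Name}(w,x,e)\wedge\mathrm{Name}(w,y,e')\to\widehat{\mathrm{Eq}}(w,e,e')$
- $\hat\beta\wedge\bigwedge_{z\in\bar z}\mathrm{App}_{f_z}(w,\bar x,z)\to\hat\alpha$, for each rule $\beta\to\exists\bar z\,\eta(\bar x,\bar z)$ of $\mathrm{St}(R)$ and each atom $\alpha$ of $\eta$

**Stage 5: sets of nodes.** Take a copy of SET with subscript 2.

**Stage 6: the product.** For $P\in\Sigma$:

- (O1) $\mathrm{Node}(w,e)\wedge\mathrm{Node}(w',e')\wedge\mathrm{Same}(w,x,y)\wedge\mathrm{Diff}(w',x,y)\Rightarrow\mathrm{Apart}(e,e');\ \mathrm{Apart}(e',e)$
- (O2) $\mathrm{Empty}_2(s)\wedge\mathrm{Item}_2(e)\Rightarrow\mathrm{Good}(s);\ \mathrm{All}(s,e)$
- (O3) $\mathrm{All}(s,e)\wedge\mathrm{Ins}_2(s,e',t)\wedge\mathrm{Apart}(e,e')\to\mathrm{All}(t,e)$
- (O4) $\mathrm{Good}(s)\wedge\mathrm{All}(s,e)\wedge\mathrm{Ins}_2(s,e,t)\to\mathrm{Good}(t)$
- (O5) $\mathrm{Good}(s)\wedge\mathrm{Ins}_2(s,e,s)\wedge\mathrm{Node}(w,e)\to\mathrm{Val}(w,s,e)$, $\quad\mathrm{Name}(w,a,e)\to\mathrm{Val}(w,a,e)$
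- (O6) $\hat P(w,\bar e)\wedge\bigwedge_i\mathrm{Val}(w,x_i,e_i)\to\mathrm{Bar}_P(w,\bar x)$
- (O7) $\mathrm{Lit}(\_,\_,s,d)\wedge\mathrm{Ins}_1(w,s,w')\wedge\mathrm{Ins}_1(w,d,w'')\wedge\mathrm{Bar}_P(w',\bar x)\wedge\mathrm{Bar}_P(w'',\bar x)\to\mathrm{Bar}_P(w,\bar x)$
- (O8) $\mathrm{Empty}_1(w)\wedge\mathrm{Bar}_P(w,\bar x)\to P^\circ(\bar x)$

All these rules are single-head, and they can be written down in polynomial time.

## 5. Proof of Proposition 8

### 5.1 Strong termination

Fix any derivation from any database $D$, possibly containing auxiliary facts. We show stage by stage that only finitely many steps occur.

Stage 1 is non-recursive. Stage 2 is covered by Lemma 7(a), and so is Stage 5 once Stage 3 is known to be finite. Stages 4 and 6 create no nulls. It remains to treat Stage 3.

Let $X$ be the finite set of terms that occur in $D$ or in atoms of Stages 1 and 2, and let $N=|X|$. A *tree null* is a null created for $v'$ by (T10). Its *parent* is $v$ and its *label* is $a$.

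By induction on the derivation, every context $(w,v,a,c)$ that occurs has $w,a,c\in X$, and $v$ is in $X$ or is a tree null. Rule (T10) fires at most once per context. So the tree nulls form a forest rooted in $X$, with branching at most $N^3$. It suffices to bound its depth.

Suppose (T10) fires on $\tau=(w,v,a,c)$, where $v$ has depth $n>N$. Let $v=v_0,v_1,\dots,v_n$ be its chain of ancestors, with $v_n\in X$. Put $V=\{v_0,\dots,v_{n-1}\}$, and let $b_j$ be the label of $v_j$.

Consider the instance just before this step. Since $v$ is a null, no atom with context $\tau$ belongs to $D$. Since the trigger is active,
$$\text{no guard }\langle x\mid x\rangle\text{ with context }\tau\text{ is present.}\tag{$*$}$$

**Step 1.** *Every atom $\mathrm{Up}(\tau,u,b,u')$ with $u\in V$ or $u'\in V$ has the form $\mathrm{Up}(\tau,v_j,b_j,v_{j+1})$ with $j<n$.*

By (T3) and $(*)$, every Up-atom with context $\tau$ has $u\ne u'$. It therefore comes from an edge that is not a loop. Such an edge lies in $D$ or was created by (T10). Hence, if $u$ is a tree null, then $u'$ is its parent and $b$ its label, and if $u\in X$, then $u'\in X$. Starting from $\mathrm{Anc}(\tau,v)$, it follows that $\mathrm{Anc}(\tau,\cdot)$ holds only in $V\cup X$. This proves the claim.

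**Step 2.** *If $\mathrm{Win}(\tau,u)$ holds, then $u=v_k$ for some $k\le N$.*

Let $j<n$. By Step 1 and induction on $j$, the atom $\mathrm{New}(\tau,b,v_j)$ requires the guards $\langle b\mid b_i\rangle$ for all $i<j$. By $(*)$, it therefore implies $b\notin\{b_0,\dots,b_{j-1}\}$.

Win starts at $v_0$, and (T6) advances it from $v_j$ to $v_{j+1}$ only if $\mathrm{New}(\tau,b_j,v_j)$ holds. The labels that it passes are thus distinct members of $X$. So it advances at most $N<n$ times.

**Step 3.** *We have $n\le B(k)$ for some $k\le N$.*

The atom $\mathrm{Go}(\tau)$ comes from a sequence of Conf-atoms that starts with (T7) and continues by (T8). By Step 2, the first counter tuple is $(v_k,v_0,\dots,v_0)$ with $k\le N$.

Read $v_j$ as the number $j$. By Step 1, each application of (T8) to a tuple over $V$ is a correct step of $M$. The last tuple contains $w$, which is not in $V$. The first step that leaves $V$ must increment a counter from $n-1$ to $n$. Hence $n\le B(k)$.

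So the forest has depth at most $1+\max_{k\le N}B(k)$. This proves (i).

### 5.2 Soundness

From now on, $J$ is the union of a chase sequence of $T$ from the $\Sigma$-database $F$. It may be infinite. Lemma 7(b) applies to both copies of SET.

In $J$, $\mathrm{Dom}$ holds exactly on $A$, and each pair in $A^2$ has exactly one Lit-atom. By induction on the sequence, $\mathrm{Node}(w,e)$ implies that $e=w$ or that $e$ was created by (T10) in world $w$. So each node belongs to exactly one world.

Call a world $w$ *true* if $\mathrm{Same}(w,a,b)$ implies that $a$ and $b$ are the same constant, and $\mathrm{Diff}(w,a,b)$ implies that they are different constants.

**In a true world, no guard is an edge.** Otherwise, consider the first such guard to be added. If (T3) adds it, then it comes from an earlier edge of that world. That edge was created by (T10) and has distinct endpoints, so $u\ne u'$. If (T5) adds it, then $\mathrm{Diff}(w,b,b')$ holds, so $b\ne b'$. In both cases the guard is not an edge, a contradiction.

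The nodes of a true world $w$ therefore form a tree with root $w$. Let $\mathrm{word}(e)$ be the sequence of letters from $w$ to $e$, reading a null created for $\mathrm{Sym}_f$ as $f$. Induction over Stage 4 shows the following for true $w$.

- $\mathrm{Cat}(w,u,e,v)$ implies $\mathrm{word}(v)=\mathrm{word}(u)\,\mathrm{word}(e)$.
- $\mathrm{Name}(w,a,e)$ implies $\mathrm{word}(e)=a$.
- $\mathrm{App}_f(w,\bar e,u)$ implies $\mathrm{word}(u)=f\,\mathrm{word}(e_1)\cdots\mathrm{word}(e_l)$.
- $\hat P(w,\bar e)$ implies that the words of $\bar e$ are terms and that $P(\mathrm{word}(\bar e))\in C(F)$.

For the last item, the first of the three relevant rules copies facts of $F$. The second yields only atoms $\mathrm{Eq}(a,a)$, because $w$ is true. The third performs a Skolemised inference of $\mathrm{St}(R)$.

By induction on (O2)–(O4), $\mathrm{All}(s,e)$ implies that $e$ is apart from every member of $[s]$, and $\mathrm{Good}(s)$ implies that any two distinct members of $[s]$ are apart. Two nodes of true worlds are never apart. So a good set $s$ contains at most one node $e$ that belongs to a true world. If it contains one, put $\delta(s)=\mathrm{word}(e)$. For $a\in A$, put $\delta(a)=a$.

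For true $w$, the atom $\mathrm{Val}(w,x,e)$ now implies $\delta(x)=\mathrm{word}(e)$. We claim that for true $w$,
$$\mathrm{Bar}_P(w,\bar x)\in J\implies\delta(\bar x)\text{ is defined and }P(\delta(\bar x))\in C(F).$$
For (O6), this follows from the facts above. In (O7), one of the two guesses is correct, so one of $w',w''$ is true and induction applies.

Empty worlds are true. By (O8), $\delta$ therefore maps the output atoms of $J$ homomorphically into $C(F)$, fixing $A$. This proves (ii).

### 5.3 Completeness

Fix one letter for each Skolem symbol, and identify it with that symbol.

**Lemma 9.** Let $w$ be any world. Let $a_0,\dots,a_{k-1}\in A$, with $k\ge1$, satisfy $\mathrm{Diff}(w,a_i,a_j)$ for all $i\ne j$. Then there is a map $\nu$ from the finite words of length at most $B(k)$ to the nodes of $w$ such that $\nu(\varepsilon)=w$ and, whenever $|\sigma c|\le B(k)$, $J$ contains an edge
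$$E\big(w,\nu(\sigma),a_{|\sigma|\bmod k},c,\nu(\sigma c)\big).$$

*Proof.* We define $\nu$ by induction on length. Let $n=|\sigma|<B(k)$ and $\tau=(w,\nu(\sigma),a_{n\bmod k},c)$. Let $v_j$ be the image of the prefix of $\sigma$ of length $n-j$, so that $v_n=w$.

Since $J$ satisfies (T1)–(T3), it contains the Up-atoms with context $\tau$ along $v_0,\dots,v_n$. Any $k$ or fewer consecutive labels on this path are pairwise related by Diff. So (T4)–(T6) give $\mathrm{Win}(\tau,v_{\min(n,k)})$.

If $n\le k$, then (T7) and (T9) give $\mathrm{Go}(\tau)$. If $k<n<B(k)$, then some counter reaches $n$ in the run of $M$ on $k$. Rules (T7) and (T8) reproduce this run up to the first such moment, and (T9) again gives $\mathrm{Go}(\tau)$. This argument does not need the $v_j$ to be distinct.

Since $J$ satisfies (T10), the required edge exists. Let $\nu(\sigma c)$ be its target. ∎

To prove (iv), apply Lemma 9 with $k=|A|$ to a true world that contains a guess for every pair. Its tree has paths of every length, so $J$ is infinite.

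To prove (iii), enumerate $A^2$. Starting from an empty world, use $\mathrm{Ins}_1$ to branch on the two guesses for each pair in turn. This gives a finite binary tree of worlds. Let $W$ be its set of leaves. Each leaf contains a guess for every pair, and any two distinct leaves contain opposite guesses for some pair.

**Each leaf satisfies the query.** Fix $w\in W$. Let $\rho:A\to A$ choose representatives for the equivalence relation generated by $\mathrm{Same}(w,\cdot,\cdot)$, and put $k=|\rho(A)|$. Distinct representatives are not related by Same, so they are related by Diff. Take $\nu$ from Lemma 9.

By induction on $\sigma'$, we have $\mathrm{Cat}(w,\nu(\sigma),\nu(\sigma'),\nu(\sigma\sigma'))$ whenever $|\sigma\sigma'|\le B(k)$. Hence $\mathrm{App}_f(w,\nu(\bar t),\nu(f(\bar t)))$ holds whenever $f(\bar t)$ has length at most $B(k)$. Also, $\mathrm{Name}(w,a,\nu(a))$ holds for every $a\in A$.

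Let $I$ be the set of atoms $P(\bar t)$, over terms of length at most $B(k)$, such that $\hat P(w,\nu(\bar t))\in J$. By Stage 4:

- $I$ contains $F$;
- $I$ contains $\mathrm{Eq}(a,b)$ whenever $\mathrm{Same}(w,a,b)$ holds;
- $I$ is closed under the Skolemised rules of $\mathrm{St}(R)$ within the length bound.

The equality rules put $\mathrm{Eq}(a,\rho a)$, $\mathrm{Eq}(\rho a,a)$ and all of $\rho F$ into $I$. Thus $I\supseteq C^{B(k)}(\rho F)$, so $I\models\rho q$ by hypothesis. The replacement rules then give $I\models q$.

Composing a match with $\nu$ gives a map $h_w$ from the terms of $q$ to the nodes of $w$. It satisfies $\hat P(w,h_w(\bar x))\in J$ for each atom $P(\bar x)$ of $q$, and $\mathrm{Name}(w,a,h_w(a))\in J$ for each constant $a$ of $q$.

**Combining the leaves.** For each variable $y$ of $q$, insert the nodes $h_w(y)$, for $w\in W$, one at a time into an empty set using $\mathrm{Ins}_2$. Call the result $h(y)$. These nodes are pairwise apart, so (O2)–(O4) make $h(y)$ good. For constants put $h(a)=a$.

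By (O5), $\mathrm{Val}(w,h(x),h_w(x))$ holds for all $w\in W$ and all terms $x$ of $q$. For each atom $P(\bar x)$ of $q$, rule (O6) gives $\mathrm{Bar}_P(w,h(\bar x))$ at every leaf. Rule (O7) propagates this to the root, and (O8) gives $P^\circ(h(\bar x))$. Hence $J\models q^\circ$. This completes the proof of Proposition 8. ∎

## 6. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1.** On input $k$, let the machine $M_R$ go through the finitely many $\Sigma$-databases with constants among $1,\dots,k$. For each one, it searches for a pair $(U,L)$ as in Lemma 5(b) and then counts up to $L$. It halts when all these databases have been treated. It also increments a spare counter in every round of a search, so $B(k)=\infty$ if it does not halt.

The machine $M_R$ is a fixed program preceded by $O(|R|)$ instructions, which load the binary code of $R$ into a counter by doubling and incrementing. Hence
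$$\mathrm{Opt}(R):=T(R,M_R)$$
is computable in polynomial time.

For every $\Sigma$-database $F'$ with $k$ constants, $C^{B(k)}(F')$ satisfies all queries entailed by $(R,F')$. This follows from Lemma 5 if $M_R$ halts on $k$, and from $B(k)=\infty$ otherwise. Since $R$ is constant-free, $R,F\models q$ implies $R,\rho F\models\rho q$ for every $\rho$. So Proposition 8(ii) and (iii) show that $\mathrm{Opt}(R)$ is an axiomatisation of $R$, whether or not $R$ is FES.

If $R$ is FES, then $M_R$ always halts, and Proposition 8(i) gives 1 ⇒ 4. The implications 4 ⇒ 3 ⇒ 2 are immediate. Lemma 6 gives 2 ⇒ 1. ∎

**Proof of Corollary 4.** Let $\mathcal Q$ be a decidable class of $\Sigma_0$-databases that is closed under homomorphisms, where homomorphisms need not fix constants. By [BCKRT21], some constant-free TGD set entails a nullary atom $\mathrm{Goal}$ exactly on the members of $\mathcal Q$.

We first put this set into our format. Replace each predicate $P$ by a predicate $P'$ with one more argument, filled by the same fresh variable $y$ throughout each rule. Add a fresh atom $D(y)$ to each body. For $P\in\Sigma_0$, add the rules $P(\bar x)\to D(x_i)$ and $P(\bar x)\wedge D(y)\to P'(\bar x,y)$. Among $\Sigma_0$-databases, the resulting set $R$ entails $q=\exists y\,\mathrm{Goal}'(y)$ exactly on $\mathcal Q$.

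On input $k$, let $M$ go through the members $F$ of $\mathcal Q$ with constants among $1,\dots,k$. For each, it finds an $L$ with $C^L(F)\models q$ and counts up to $L$. This machine always halts. Since $F\in\mathcal Q$ implies $\rho F\in\mathcal Q$, Proposition 8 shows that $T(R,M)$ terminates strongly and entails $q^\circ$ exactly on $\mathcal Q$. ∎

## 7. Proofs of Theorems 2 and 3

The set $\mathrm{Opt}(R)$ may terminate even though $R$ does not. To obtain an exact match, we add a component that does not affect answers and diverges on a prescribed class. It uses the emergency brake of [KMR19], iterated as in the $\Pi^1_1$-hardness proof of [CGLT25]. We prove the precise form that we need.

**Lemma 10.** For every $\Pi^1_1$ set $\mathcal C$ of words there is a polynomial-time map $\xi\mapsto H_\xi$ into TGD sets, in which the unary predicate $\mathrm{Dom}$ occurs only in bodies, such that:

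- if $\xi\in\mathcal C$, then $H_\xi$ terminates;
- if $\xi\notin\mathcal C$, then $H_\xi$ has an infinite chase sequence from every database of Dom-facts.

*Proof.* By Kleene's normal form [Rog67], there is a tree on $\mathbb N$, computable uniformly in $\xi$, that has an infinite branch exactly when $\xi\notin\mathcal C$. Code its nodes by numbers, with root $0$. Let $e(n)$ be the exponent of 2 in $n$.

Take a counter machine that works as follows on input $(m,n)$. It rejects if $mn=0$. Otherwise it replaces its inputs by $e(m)$ and $e(n)$, using repeated halving without exceeding $\max(m,n)$, and clears its other counters. It then loads $\xi$, and accepts if and only if $e(n)$ is a child of $e(m)$ in the tree.

Write $m\rhd n$ if the machine accepts $(m,n)$ with no counter ever exceeding $n$. Any infinite $\rhd$-chain yields an infinite branch. Conversely, a branch $0=i_0,i_1,\dots$ yields a chain $1=n_0\rhd n_1\rhd\cdots$, by taking each $n_t$ with $t\ge1$ to be a sufficiently large odd multiple of $2^{i_t}$.

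The rules of $H_\xi$ are:

- (H0) $\mathrm{Dom}(x)\to\exists y,y'\ \mathrm{Jump}(x,y)\wedge\mathrm{Step}(y,y')\wedge\mathrm{Ok}(y')$
- (H1) $\mathrm{Live}(v,b)\to\exists v'\ \mathrm{Step}(v,v')\wedge\mathrm{Live}(v',b)\wedge\mathrm{Step}(v',b)$
- (H2) $\mathrm{Ok}(v)\to\exists v',b\ \mathrm{Jump}(v,v')\wedge\mathrm{Live}(v',b)\wedge\mathrm{Step}(v',b)$
- (H3) $\mathrm{Live}(v,b)\to\mathrm{Live}(b,b)\wedge\mathrm{Step}(b,b)\wedge\mathrm{Jump}(b,b)$

together with the following *checking rules*:

- $\mathrm{Live}(v,\_)\to\mathrm{An}(v,v)$
- $\mathrm{An}(v,u)\wedge\mathrm{Step}(u',u)\to\mathrm{Pr}(v,u,u')\wedge\mathrm{An}(v,u')$
- $\mathrm{An}(v,r)\wedge\mathrm{Jump}(p,r)\to\mathrm{Ld}(v,r,p,v)$
- $\mathrm{Ld}(v,r,p,u)\wedge\mathrm{Step}(p',p)\wedge\mathrm{Pr}(v,u,u')\to\mathrm{Ld}(v,r,p',u')$
- $\mathrm{Ld}(v,r,p,u)\wedge\mathrm{Jump}(\_,p)\to\mathrm{Cf}_0(v,u,r,v,\dots,v)$
- the rules (T8) for this machine, with context $v$ and with $\mathrm{Cf},\mathrm{Pr}$ in place of $\mathrm{Conf},\mathrm{Up}$ (omitting the label argument)
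- $\mathrm{Cf}_{\mathrm{accept}}(v,\bar u)\to\mathrm{Ok}(v)$

Call the nulls created for $b$ *brakes*, and all other nulls *plain*. The second argument of a Live-atom is never plain. Hence every plain null has exactly one incoming Step- or Jump-edge.

Suppose that $\mathrm{Live}(v,b)$ holds and that $v$ ends a path of the form $\mathrm{Jump}\ \mathrm{Step}^m\ \mathrm{Jump}\ \mathrm{Step}^n$ whose vertices after the first are plain. Then
$$\text{the checking rules derive }\mathrm{Ok}(v)\iff m\rhd n.\tag{$**$}$$
Indeed, $\mathrm{Pr}(v,\cdot,\cdot)$ follows exactly the last $n$ edges backwards. The Ld-rules produce the initial configuration $(m,n)$ if $m\le n$, and no configuration otherwise. The machine is then simulated exactly as long as no counter exceeds $n$.

**An infinite chase sequence gives an infinite chain.** Rules (H1) and (H2) never fire with a brake as $v$. Their bodies would require that (H3) has already been applied for that brake, and then their heads are satisfied.

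So the plain nulls form a forest rooted in the database constants. It is finitely branching: (H0) and (H2) fire at most once at each vertex, and each vertex is the first argument of finitely many Live-atoms. An infinite sequence creates infinitely many plain nulls. By König's lemma, the forest has an infinite branch.

Suppose this branch has only finitely many Jump-edges. Then a tail of it is created by (H1) with a single $b$. By fairness, the head of (H3) for $b$ is eventually present. From then on, $v'=b$ satisfies (H1) at every plain $v$ with $\mathrm{Live}(v,b)$, which is a contradiction.

So the branch has infinitely many Jump-edges. All but finitely many of them required an Ok-atom derived by the checking rules. By $(**)$, the lengths of the Step-segments between them eventually form an infinite $\rhd$-chain.

**An infinite chain gives an infinite chase sequence.** Let $1=n_0\rhd n_1\rhd\cdots$. Apply (H0) once, and call $y'$ the current end. In phase $t=1,2,\dots$, do the following.

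1. Apply (H2) at the current end, creating a new brake $b$.
2. Extend the new path by applying (H1) $n_t$ times. These triggers are active: each time, the only Step-successor of $v$ is $b$, and $\mathrm{Live}(b,b)$ is absent.
3. Derive Ok at the new end, using $(**)$.
4. Apply the oldest active trigger other than (H2) at the new end, if there is one.

The trigger exempted in step 4 stays active, since nothing else creates a Jump-edge out of the new end. It is applied in the next phase. The derivation is therefore infinite and fair. ∎

**Proof of Theorem 3.** *Necessity.* Lemma 6 gives $\mathcal C\subseteq\mathrm{FES}$. Termination, with or without EGDs, says that no infinite sequence of finite instances is a fair derivation from a database. This is a $\Pi^1_1$ condition.

For single-head TGDs, the Fairness Theorem of [GMP20] states that a database with an infinite derivation also has an infinite fair one. With canonical names for nulls, the derivations from a database form a finitely branching tree. By König's lemma, termination then says that for every database there is an $n$ such that no derivation has length $n$. This is a $\Pi^0_2$ condition.

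*Sufficiency for $\Pi^1_1$.* Put $\mathrm{Ax}(R)=\mathrm{Opt}(R)\cup H_R$, where the two parts share only the predicate $\mathrm{Dom}$. Since $H_R$ derives no predicate of $\mathrm{Opt}(R)$, this is an axiomatisation of $R$.

If $R\in\mathcal C$, then $R$ is FES, so any chase sequence uses $\mathrm{Opt}(R)$ only finitely often. Its tail is a chase sequence of $H_R$ from a finite instance, which we may regard as a database. This tail is finite by Lemma 10.

If $R\notin\mathcal C$, start from any $\Sigma$-database and derive its Dom-facts. Then interleave a chase sequence of $\mathrm{Opt}(R)$ with an infinite chase sequence of $H_R$. The result is infinite and fair.

*Sufficiency for $\Pi^0_2$.* Write $R\in\mathcal C\iff\forall i\,\exists j\ Q(R,i,j)$ with $Q$ decidable. Extend $M_R$ so that on input $k$ it also searches for a witness $j$ for each $i\le k$, again incrementing the spare counter in every round. Call this machine $M'_R$.

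As in Section 6, $T(R,M'_R)$ is a single-head axiomatisation computable in polynomial time. If $R\in\mathcal C$, the machine always halts, and Proposition 8(i) gives termination. Otherwise $B(k)=\infty$ for all large $k$, and Proposition 8(iv) gives non-termination. ∎

**Proof of Theorem 2.** The terminating rule sets form a $\Pi^1_1$ subclass of FES, so Theorem 3 supplies $\mathrm{Ex}$. This class is $\Pi^1_1$-hard, by [CGLT25] or by Lemma 10. It therefore has no computable reduction to termination of single-head TGD sets, which is $\Pi^0_2$. (A complexity argument of this kind is used for a related problem in [CLMT22].) ∎
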